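\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[The Rational Group Acting on Subsets]{The Asynchronous Rational Group Acting on Subsets of the Cantor Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F65; Secondary 20E32, 20F05, 68Q70}

\begin{abstract}
We give a short proof of the theorem of Belk, Hyde, and Matucci that the asynchronous rational group is simple and has no finite generating set. Both statements are obtained from the action of the group on subsets of the Cantor set.
\end{abstract}

\maketitle

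The homeomorphisms of the Cantor set that can be computed by finite asynchronous transducers form a group~$\R$, introduced by Grigorchuk, Nekrashevych, and Sushchanskii~\cite{GNS}. This note gives a short, self-contained proof of the main result of Belk, Hyde, and Matucci~\cite{BHM}.

\begin{theorem}\label{thm:Main}
The group $\R$ is simple, and it has no finite generating set.
\end{theorem}

Simplicity is proved in~\cite{BHM} by the method of Epstein~\cite{Epstein}: one shows that $\R$ is a full group, that it is generated by elements of small support, and that it is perfect, and then applies a double commutator argument. General theorems of Matui~\cite{Matui}, Gal and Gismatullin~\cite{GG}, or Bleak, Elliott, and Hyde~\cite{BEH} can be quoted in place of the last step. We use instead the method of Iwasawa~\cite{Iwasawa}, applied to the action on clopen sets. This dispenses with fullness, with generation by elements of small support, and with double commutators. The ingredient that we keep is the infinite repetition of a homeomorphism, which was used by Anderson~\cite{And} and adapted to transducers in~\cite{BHM}.

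To rule out finite generation, we show that transducers with fewer than $p$ states preserve the class of sets that ``count modulo~$p$'', where $p$ is prime. The use of primes, the test elements~$f_p$, and the underlying pigeonhole observation come from~\cite{BHM}. The invariant there, however, is a property of transducers, so one must follow it through a product construction and then examine every transducer that computes~$f_p$. With a property of sets, neither step is needed.

The same arguments recover a second result of~\cite{BHM}.

\begin{theorem}\label{thm:Bilipschitz}
The bilipschitz elements of $\R$ form a simple group with no finite generating set.
\end{theorem}

\section{Background and Notation}

Write $C=\{0,1\}^\omega$. A \newword{word} is a finite, possibly empty, binary sequence, and the \newword{cone} of a word $\alpha$ is $I_\alpha=\{\alpha\zeta\mid\zeta\in C\}$. The clopen subsets of $C$ are the finite disjoint unions of cones. A homeomorphism is \newword{supported} on a set if it fixes every point outside that set. Maps are composed from right to left.

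\begin{definition}
A \newword{transducer} $(S,s_0,t,o)$ consists of a finite set $S$ of \newword{states}, an \newword{initial state} $s_0\in S$, and, for each $s\in S$ and $\sigma\in\{0,1\}$, a state $t(s,\sigma)$ and a word $o(s,\sigma)$.
\end{definition}

On reading $\sigma$ in state~$s$, the transducer writes $o(s,\sigma)$ and moves to $t(s,\sigma)$. More generally, $t(s,\alpha)$ denotes the state reached from $s$ by reading the word~$\alpha$, and $o(s,\zeta)$ denotes everything written while reading the finite or infinite sequence $\zeta$ from~$s$. Thus
\begin{equation}\label{eq:Output}
o(s,\alpha\zeta)=o(s,\alpha)\,o\bigl(t(s,\alpha),\zeta\bigr).
\end{equation}
A \newword{copying state} is a state $s$ with $t(s,\sigma)=s$ and $o(s,\sigma)=\sigma$ for both digits~$\sigma$.

\begin{definition}
A transducer \newword{computes} a map $f\colon C\to C$ if $f(\zeta)=o(s_0,\zeta)$ for every $\zeta\in C$. A bijection of $C$ computed by some transducer is called \newword{rational}.
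\end{definition}

Each digit of the output depends on a finite prefix of the input, so a rational bijection is continuous, and hence is a homeomorphism. The only result we quote is the one implicit in the statement of Theorem~\ref{thm:Main}, namely that the rational homeomorphisms form a group~$\R$ (see~\cite{GNS}).

Two partitions $I_{\alpha_1},\ldots,I_{\alpha_m}$ and $I_{\beta_1},\ldots,I_{\beta_m}$ of $C$ into $m\geq 2$ cones determine a \newword{prefix exchange} $\alpha_i\zeta\mapsto\beta_i\zeta$. These maps are the elements of Thompson's group~$V$. They are rational, since a transducer can silently store its input until it has read some~$\alpha_i$, then write $\beta_i$ and enter a copying state.

\section{Simplicity}

Iwasawa's proof~\cite{Iwasawa} of the simplicity of projective special linear groups has three steps: a nontrivial normal subgroup is transitive, so the quotient by it is abelian, so the quotient is trivial. We carry these out for the action of $\R$ on the set $\K$ of proper, nonempty clopen subsets of~$C$.

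Say that two members of $\K$ are \newword{apart} if they are disjoint and their union is not~$C$.

\begin{proposition}\label{prop:Transitive}
Every nontrivial normal subgroup $N$ of $\R$ acts transitively on~$\K$.
\end{proposition}

\begin{proof}
Take $g\in N$ with $g\neq 1$. If $E$ is a small enough cone around a point moved by~$g$, then $E$ and $g(E)$ are apart.

Let $A,B\in\K$, and suppose first that they are apart. A nonempty clopen set can be partitioned into any sufficiently large number of cones, since a cone splits into two. Hence we can partition all six of the sets
\[
E,\quad g(E),\quad C\setminus\bigl(E\cup g(E)\bigr),\qquad\quad A,\quad B,\quad C\setminus(A\cup B)
\]
into the same number of cones. This gives a prefix exchange $v$ taking $E$ to $A$ and $g(E)$ to~$B$, and then $vgv^{-1}\in N$ takes $A$ to~$B$.

In general, choose distinct points $\xi\notin A$ and $\eta\notin B$. For small enough cones $A'\ni\xi$ and $B'\ni\eta$, consecutive terms of $A,A',B',B$ are apart, so all four lie in one $N$-orbit.
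\end{proof}

The next two lemmas are a version of the repetition trick of \cite{And} and~\cite{BHM}. For a homeomorphism $f$ of $C$ with $f(I_0)=I_0$, define bijections $f^\circ$ and $f^\infty$ of $C$ by
\begin{align*}
f^\circ(0\zeta)&=f(0\zeta), & f^\circ(1\zeta)&=1\zeta,\\
f^\infty(1^n0\zeta)&=1^nf(0\zeta)\quad(n\geq 0), & f^\infty(1^\omega)&=1^\omega.
\end{align*}

\begin{lemma}\label{lem:NewState}
If $f\in\R$ and $f(I_0)=I_0$, then $f^\circ,f^\infty\in\R$.
\end{lemma}

\begin{proof}
Add to a transducer for $f$ a new initial state that responds to $0$ with the same output and transition as the old initial state. On reading~$1$, it writes $1$ and either moves to a new copying state (for~$f^\circ$) or stays where it is (for~$f^\infty$).
\end{proof}

\begin{lemma}\label{lem:Commutator}
If $f\in\R$ is supported on~$I_{01}$, then $f$ is a commutator in~$\R$.
\end{lemma}

\begin{proof}
Let $x$ be the prefix exchange
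\[
000\zeta\mapsto 0\zeta,\qquad 001\zeta\mapsto 100\zeta,\qquad 01\zeta\mapsto 101\zeta,\qquad 1\zeta\mapsto 11\zeta.
\]
Then $x^n(01\zeta)=1^n01\zeta$ for $n\geq 0$. The conjugates $x^nfx^{-n}$ are therefore supported on the pairwise disjoint cones~$I_{1^n01}$, and
\[
f^\infty=\prod_{n\geq 0}x^nfx^{-n},
\]
in the sense that $f^\infty$ agrees with each factor on its cone and fixes all other points. Conjugation by $x$ deletes the first factor, so $f^\infty=f\cdot xf^\infty x^{-1}$. Thus $f=f^\infty x(f^\infty)^{-1}x^{-1}$.
\end{proof}

\begin{theorem}\label{thm:Simple}
The only nontrivial normal subgroup of $\R$ is $\R$ itself.
\end{theorem}

\begin{proof}
Let $\pi\colon\R\to\R/N$ be the quotient by a normal subgroup $N\neq 1$. For $E\in\K$, let $\R(E)$ be the subgroup of elements supported on~$E$. By Proposition~\ref{prop:Transitive}, these subgroups are conjugate under~$N$, so they all have the same image $Q$ in~$\R/N$.

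Given $f\in\R$, the same proposition provides $g\in N$ such that $h=gf$ maps $I_0$ onto itself. By Lemma~\ref{lem:NewState}, $h$ is the product of $h^\circ\in\R(I_0)$ and $(h^\circ)^{-1}h\in\R(I_1)$, so $\pi(f)=\pi(h)\in Q$. Hence $\R/N=Q$.

This group is abelian, because $\R(I_0)$ commutes with $\R(I_1)$ and both map onto it. It is also the image of $\R(I_{01})$, which consists of commutators by Lemma~\ref{lem:Commutator}. So it is trivial.
\end{proof}

We have used nothing about $\R$ except Lemma~\ref{lem:NewState} and the presence of the prefix exchanges, so the same proof gives a more general statement.

\begin{theorem}\label{thm:General}
A group $G$ of homeomorphisms of $C$ is simple provided that it contains all prefix exchanges, and that $f^\circ,f^\infty\in G$ whenever $f\in G$ and $f(I_0)=I_0$.\hfill\qedsymbol
\end{theorem}

For example, give $C$ the usual metric, in which distinct sequences whose longest common prefix has length $n$ are at distance~$2^{-n}$. A prefix exchange alters this length by a bounded amount, so it is bilipschitz. The maps $f^\circ$ and $f^\infty$ preserve each piece of the partition $\{1^\omega\},I_0,I_{10},I_{110},\ldots$, acting there either trivially or by a rescaled copy of the action of $f$ on~$I_0$. Since the distance between points of different pieces depends only on the pieces, $f^\circ$ and $f^\infty$ are bilipschitz whenever $f$ is. Together with Lemma~\ref{lem:NewState} and Theorem~\ref{thm:General}, this proves the simplicity statement in Theorem~\ref{thm:Bilipschitz}.

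\section{Finite Generation}

Following~\cite{BHM}, for a prime $p$ let $f_p$ be the isometry of $C$ that changes the digits in positions $p,2p,3p,\ldots$ and no others. It is computed by a transducer that records its position modulo~$p$.

\begin{theorem}\label{thm:NotProduct}
For $p$ prime, $f_p$ is not a product of elements of $\R$ that have transducers with fewer than $p$ states.
\end{theorem}

It follows that a finitely generated subgroup, or submonoid, of $\R$ contains $f_p$ for only finitely many primes~$p$. As every $f_p$ is rational and bilipschitz, this will complete the proofs of Theorems~\ref{thm:Main} and~\ref{thm:Bilipschitz}.

For synchronous transducers the failure of finite generation is classical (see the introduction of~\cite{Domosi}), and a well-known proof keeps track of the primes dividing the period of an eventually periodic sequence. An asynchronous transducer can introduce large primes into such a period, so we keep track of a set instead of a point. The following definition is modeled on the notion of counting in the theory of regular languages~\cite{MP}.

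\begin{definition}\label{def:Counts}
A set $A\subseteq C$ \newword{counts modulo}~$p$ if there are words $\alpha,\gamma$ and a point $\zeta\in C$ such that, for all $n\geq 0$,
\[
\alpha\gamma^n\zeta\in A\iff p\mid n.
\]
\end{definition}

\begin{lemma}\label{lem:Counts}
Let $p$ be prime, and let $f\in\R$ have a transducer $(S,s_0,t,o)$ with $|S|<p$. If $A$ counts modulo~$p$, then so does~$f(A)$.
\end{lemma}

\begin{proof}
Take $\alpha,\gamma,\zeta$ as in Definition~\ref{def:Counts}. Since $|S|<p$, we have $t(s_0,\alpha\gamma^j)=t(s_0,\alpha\gamma^{j+k})$ for some $0\leq j<j+k<p$. Reading a further $\gamma^{p-j}$ shows that the state $s=t(s_0,\alpha\gamma^p)$ satisfies $t(s,\gamma^k)=s$. So \eqref{eq:Output} gives
\[
f(\alpha\gamma^{p+kn}\zeta)=\beta\delta^n\eta\qquad(n\geq 0),
\]
where $\beta=o(s_0,\alpha\gamma^p)$ and $\delta=o(s,\gamma^k)$ are words, and $\eta=o(s,\zeta)$ is infinite because the left side is. As $f$ is injective and $k$ is coprime to~$p$,
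\[
\beta\delta^n\eta\in f(A)\iff p\mid p+kn\iff p\mid n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NotProduct}]
Let $A$ be the set of sequences that differ from $\rho=(0^{p-1}1)^\omega$ in only finitely many positions. Then $A$ counts modulo~$p$, since $0^n\rho\in A$ exactly when $p\mid n$. Its image $f_p(A)$ is the set of sequences with finitely many~$1$'s. This set does not count modulo~$p$, because whether $\alpha\gamma^n\zeta$ belongs to it depends only on~$\zeta$. The theorem now follows from Lemma~\ref{lem:Counts}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And}
R.~D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. \textbf{80} (1958), 955--963.

\bibitem{BHM}
J.~Belk, J.~Hyde, and F.~Matucci, \emph{On the asynchronous rational group}, arXiv:1711.01668.

\bibitem{BEH}
C.~Bleak, L.~Elliott, and J.~Hyde, \emph{Sufficient conditions for a group of homeomorphisms of the Cantor set to be two-generated}, arXiv:2008.04791.

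\bibitem{Domosi}
P.~D\"om\"osi, \emph{On the semigroup of automaton mappings with finite alphabet}, Acta Cybernet. \textbf{1} (1972).

\bibitem{Epstein}
D.~B.~A. Epstein, \emph{The simplicity of certain groups of homeomorphisms}, Compositio Math. \textbf{22} (1970), 165--173.

\bibitem{GG}
\'S.~R. Gal and J.~Gismatullin, \emph{Uniform simplicity of groups with proximal action}, with an appendix by N.~Lazarovich, arXiv:1602.08740.

\bibitem{GNS}
R.~I. Grigorchuk, V.~V. Nekrashevych, and V.~I. Sushchanskii, \emph{Automata, dynamical systems, and groups}, Proc. Steklov Inst. Math. \textbf{231} (2000), 128--203.

\bibitem{Iwasawa}
K.~Iwasawa, \emph{\"Uber die Einfachheit der speziellen projektiven Gruppen}, Proc. Imp. Acad. Tokyo \textbf{17} (1941), 57--59.

\bibitem{Matui}
H.~Matui, \emph{Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. \textbf{705} (2015), 35--84.

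\bibitem{MP}
R.~McNaughton and S.~Papert, \emph{Counter-Free Automata}, MIT Press, Cambridge, MA, 1971.

\end{thebibliography}

\end{document}
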